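\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hav}{H_{\rm av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mx}[1]{[\![#1]\!]}

\title{Attractive Three-Dimensional Solitons in Free Space\\
Stabilized by Rabi Management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rabi coupling of two hyperfine states is known, from variational and numerical
studies, to sustain two-dimensional matter-wave solitons. We prove that it can
also stabilize three-dimensional ones, with no trap, lattice, dissipation or
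quantum correction. The model is the pair of cubic Gross--Pitaevskii equations
with constant, nearly opposite intra-species scattering lengths and a periodically
modulated Rabi frequency of order $\eps^{-2}$. For every $M$, smooth data in an
$\eps$-independent neighborhood of a cubic--quintic ground state remain close to
the set of such ground states up to time $\eps^{-M}$. Without the coupling, the
same ground states collapse in a time bounded independently of $\eps$. The result
concerns the full equations, not an averaged model, and assumes no symmetry of the
perturbations.
\end{abstract}

\section{Introduction}

A three-dimensional (3D) Bose--Einstein condensate (BEC) with attractive contact
interactions has no stable soliton in free space: a slightly perturbed soliton may
spread or collapse. Abdullaev and Salerno~\cite{AS} review the known remedies and
single out the robust stabilization of 3D solitons as an unresolved problem.

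Static remedies change the way the energy depends on the size of the soliton. They
include two- and three-dimensional optical lattices~\cite{BMS}, 3D spin--orbit
coupling~\cite{ZZMP}, and the Lee--Huang--Yang correction, without~\cite{Petrov}
or with~\cite{Cappellaro} a Rabi field.

Dynamical remedies work best in two dimensions (2D). Rapid modulation of the
scattering length stabilizes 2D scalar~\cite{ACKM,SU03} and vector~\cite{AYO}
solitons. In 3D there are variational and numerical results~\cite{Adhikari},
several of which rely on dissipation~\cite{SU04} or on an added
lattice~\cite{MIMT}. Kevrekidis, Pelinovsky and Stefanov~\cite{KPS} showed that
collapse is arrested in the \emph{averaged} equation of strong management, and
left the time-dependent equation open.

Rabi management keeps the scattering lengths fixed and couples two hyperfine states
by a radio-frequency field. Saito, Hulet and Ueda~\cite{SHU} treated a constant Rabi
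frequency, and Susanto, Kevrekidis, Malomed and Abdullaev~\cite{SKMA} a periodic
one. These results, summarized in \cite[Sec.~6.2]{AS}, are two-dimensional and rest
on formal approximations and simulations. The work closest to our mechanism is that
of Hammond, Lavoine and Bourdel~\cite{HLB}. They observed an effective three-body
attraction in the lower dressed state of a Rabi-coupled BEC, and suggested that the
corresponding repulsion in the upper dressed state might create droplets. That idea
is our starting point. It does not by itself give stability, because atoms in the
upper state can release the large Rabi energy by creating pairs of fast waves.

Here we show that a periodic sweep of the Rabi frequency suppresses this resonance,
and that 3D solitons then live longer than any prescribed power of the Rabi
frequency. To our knowledge this is the first proof that a management scheme
stabilizes 3D matter-wave solitons in free space.

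Section~2 presents the model and the main theorem. Section~3 constructs adiabatic
invariants to all orders and shows that they confine smooth solutions. Section~4
controls the parametric resonance. Section~5 shows that the solution does stay
smooth, which completes the proof. Section~6 summarizes the result and its limits.

\section{3D Gross--Pitaevskii Equations with Rabi Management}

In this section we fix the management protocol, state the result, and compare it
with the dynamics of the uncoupled mixture.

\subsection{The model and the main result}

We consider, for $x\in\R^3$, the dimensionless Gross--Pitaevskii equations (GPEs)
\begin{equation}\label{gpe}
\begin{aligned}
iu_t+\Delta u-(g_{11}|u|^2+g_{12}|v|^2)u+\Omega(t)v&=0,\\
iv_t+\Delta v-(g_{22}|v|^2+g_{12}|u|^2)v+\Omega(t)u&=0 .
\end{aligned}
\end{equation}
Fix $g\in\R$ and $0<\kappa\le 1/10$. For small $\eps>0$ we take
\begin{equation}\label{par}
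\begin{gathered}
g_{11}=g+\frac2\eps,\qquad g_{22}=g-\frac2\eps,\qquad g_{12}=-2-g,\\
\Omega(t)=\frac{\sqrt3}{\eps^{2}}\Bigl(1+\frac12\cos\nu t\Bigr),\qquad
\nu=\eps^{-2+\kappa}.
\end{gathered}
\end{equation}
A rescaling of the amplitudes brings any couplings with $g_{11}>g_{22}$ and
$g_{11}+g_{22}+2g_{12}<0$ to this form, with
$\eps=|g_{11}+g_{22}+2g_{12}|/(g_{11}-g_{22})$. Small $\eps$ at fixed $g$ means
nearly opposite intra-species scattering lengths and a comparatively small
inter-species one. The choice $g=-2$ gives $g_{12}=0$.

The soliton profiles are the minimizers of the cubic--quintic energy at fixed norm,
\begin{equation}\label{cq}
E(A)=\int\Bigl(|\nabla A|^2-\frac12|A|^4+\frac13|A|^6\Bigr)dx,\qquad
E_N=\inf\{E(A):\ A\in H^1,\ \|A\|_2^2=N\}.
\end{equation}
Broad plateaus of low density show that $E_N<0$ for large $N$. Whenever $E_N<0$,
minimizers exist (Lemma~\ref{well}); they are smooth and decay
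exponentially~\cite{KOPV}. Their size and their dynamical time scale do not depend
on $\eps$. Put
\[
\cG_N=\bigl\{\tfrac1{\sqrt2}(A,-A):\ \|A\|_2^2=N,\ E(A)=E_N\bigr\}.
\]
This set is invariant under translations and under a common phase rotation.
Distances to it are measured in $H^1(\R^3)$.

\begin{theorem}\label{main}
Let $E_N<0$, $M\ge2$ and $\eta>0$. There are an integer $s$ and numbers
$\eta_0,\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and
\[
\dist\bigl((u,v)(0),\cG_N\bigr)\le\eta_0,\qquad \|(u,v)(0)\|_{H^s}\le\eps^{-1},
\]
then the solution of \eqref{gpe}--\eqref{par} exists in $H^s$ for
$0\le t\le\eps^{-M}$, and
\[
\dist\bigl((u,v)(t),\cG_N\bigr)\le\eta\qquad\text{for all }0\le t\le\eps^{-M}.
\]
\end{theorem}

The radius $\eta_0$ is independent of $\eps$, and any fixed $H^s$ datum meets the
second hypothesis when $\eps$ is small. In particular, for a datum in $\cG_N$ the
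lifetime grows faster than every power of $1/\eps$.

\subsection{Collapse in the absence of the Rabi field}

Set $\Omega\equiv0$ and take $u(0)=-v(0)=A/\sqrt2$, where $A\in H^2$, $|x|A\in L^2$
and $E(A)<0$. This includes every element of $\cG_N$. Write the conserved energy as
a kinetic part $K$ plus a quartic part $P$. By \eqref{par},
$K+P=\int(|\nabla A|^2-\frac12|A|^4)\le E(A)$. The virial identity~\cite{Glassey}
gives
\[
\frac{d^2}{dt^2}\int|x|^2(|u|^2+|v|^2)\,dx=8K+12P\le12E(A)<0 .
\]
The solution therefore collapses before a time that depends only on $A$. The
stability in Theorem~\ref{main} is thus due to the Rabi field.

\subsection{Dressed states}

Let $\omega(\tau)=2\sqrt3\,(1+\frac12\cos\tau)$, so that the mean of $1/\omega$
over a period is $1/3$. Define
\begin{equation}\label{theta}
\theta(t)=2\int_0^t\Omega=\omega_0t+\beta\sin\nu t,\qquad
\omega_0=2\sqrt3\,\eps^{-2},\qquad\beta=\sqrt3\,\eps^{-\kappa}.
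\end{equation}
Then $\theta'=\eps^{-2}\omega(\nu t)$. The upper and lower dressed amplitudes are
\[
a=e^{i\theta/2}\,\frac{u-v}{\sqrt2},\qquad b=e^{-i\theta/2}\,\frac{u+v}{\sqrt2},
\qquad\psi=(a,b).
\]
This change of variables preserves all Sobolev norms. It maps $\cG_N$ to the set of
pairs $(A,0)$ with $A$ a minimizer, which we again call $\cG_N$. Let
$n=|a|^2+|b|^2$ and $n_-=|u|^2-|v|^2=2\operatorname{Re}(e^{-i\theta}a\bar b)$.
Equations \eqref{gpe} become $i\psi_t=\delta H/\delta\bar\psi$, where
$H=H_0+H_{-1}$ and
\begin{equation}\label{ham}
H_0=\int\Bigl(|\nabla\psi|^2-\frac{n^2}2+\frac{g+1}2\,n_-^2\Bigr),\qquad
H_{-1}=\frac{e^{-i\theta}X+e^{i\theta}\bar X}{\eps},\qquad X=\int n\,a\bar b .
\end{equation}
With $\cS=i\partial_t+\Delta$, this reads
\begin{equation}\label{eq}
\cS\psi=\cN_0(t,\psi)+\eps^{-1}\sum_\pm e^{\pm i\theta}\cN_\pm(\psi).
\end{equation}
The $\cN$'s are homogeneous cubic polynomials in $\psi,\bar\psi$. The coefficients
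of $\cN_\pm$ are constant and those of $\cN_0$ are bounded. The norm $\|\psi\|_2$
is conserved. For $s\ge2$ the space $H^s$ is an algebra, so the solution continues
as long as its $H^s$ norm stays bounded.

Below, implicit constants may depend on $g,\kappa,N,M,s$, but never on $\eps$ or on
the length $T$ of the time interval. We write $L^pL^q=L^p([0,T];L^q(\R^3))$,
$D=-i\nabla$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. The multiplier $P_{\le\lambda}$
is a dilate of a fixed smooth cutoff with values in $[0,1]$, equal to $1$ for
$|k|\le\lambda$ and to $0$ for $|k|\ge2\lambda$. We set
$P_{>\lambda}=1-P_{\le\lambda}$.

\section{Averaged Energy and Adiabatic Invariants}

In this section we show that smooth solutions almost conserve the population
$\|b\|_2^2$ of the lower dressed state and the averaged energy
\begin{equation}\label{hav}
\Hav(\psi)=\int\Bigl(|\nabla\psi|^2-\frac{n^2}2+(g+1)|a|^2|b|^2
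+\frac{n^2}{3}\bigl(|a|^2-|b|^2\bigr)\Bigr)dx .
\end{equation}
Note that $\Hav(A,0)=E(A)$. We then show that the two quantities confine $\psi$
near $\cG_N$.

\subsection{Averaging to all orders}

We use the classical method of Lie transforms~\cite{Deprit}. Only finitely many
terms are kept, so no convergence is required.

\begin{lemma}\label{inv}
For every $M$ there are an integer $d\ge1$ and real functionals
$\mathcal E(t,\psi)$, $\mathcal B(t,\psi)$ such that, along every $H^{d+2}$
solution of \eqref{eq},
\begin{align*}
|\mathcal E-\Hav|+\bigl|\mathcal B-\|b\|_2^2\bigr|
&\lesssim\eps^\kappa(1+\|\psi\|_{H^d})^d,\\
|d\mathcal E/dt|+|d\mathcal B/dt|&\lesssim\eps^{M+1}(1+\|\psi\|_{H^d})^d .
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the span of the integrals of monomials of degree at least two
in $\psi,\bar\psi$ and their derivatives. It is closed under the Poisson bracket
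\[
\{F,G\}=-i\int\Bigl(\frac{\delta F}{\delta\psi}\cdot\frac{\delta G}{\delta\bar\psi}
-\frac{\delta F}{\delta\bar\psi}\cdot\frac{\delta G}{\delta\psi}\Bigr).
\]
Treat $\theta$ and $\tau=\nu t$ as independent angles. A \emph{series} is a formal
sum of terms $\eps^\sigma f(\tau)e^{il\theta}F$, with $f$ smooth and
$2\pi$-periodic, $l\in\mathbb Z$ and $F\in\mathfrak A$, in which only finitely many
terms have $\sigma$ below any given bound. It is $O(\eps^\sigma)$ if all its
exponents are at least $\sigma$. We call it \emph{symmetric} if it is real and
invariant under $(\theta,b)\mapsto(\theta-\alpha,e^{i\alpha}b)$ for all $\alpha$.
The Hamiltonian \eqref{ham} is symmetric, and every operation below preserves
symmetry.

The time derivative along the flow of a Hamiltonian $K$ is
\[
\cL_K=D_t+\{\cdot,K\},\qquad
D_t=\eps^{-2}\omega(\tau)\partial_\theta+\eps^{-2+\kappa}\partial_\tau .
\]
For $G=O(\eps)$ let $\ad=\{\cdot,G\}$. The Jacobi identity and
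$[\ad,D_t]=-\{\cdot,D_tG\}$ give
\begin{equation}\label{lie}
e^{\ad}\cL_Ke^{-\ad}=\cL_{K'},\qquad
K'=e^{\ad}K-\sum_{j\ge0}\frac{\ad^j(D_tG)}{(j+1)!}.
\end{equation}

\emph{First step.} Iterating $\Gamma=(i/\omega)(1-\eps^\kappa\Gamma')$ produces a
formal series with periodic coefficients such that
\begin{equation}\label{Gamma}
-i\omega\Gamma+\eps^\kappa\Gamma'=1,\qquad\Gamma(\tau)=i/\omega+O(\eps^\kappa).
\end{equation}
Take $G=\eps(\Gamma e^{-i\theta}X+\bar\Gamma e^{i\theta}\bar X)$, so that
$D_tG=H_{-1}$. A direct computation gives $\{X,\bar X\}=i\int n^2(|a|^2-|b|^2)$.
By \eqref{lie},
\[
H'=H_0+\tfrac12\{H_{-1},G\}+O(\eps)
=H_0+\frac1{\omega(\tau)}\int n^2(|a|^2-|b|^2)+O(\eps^\kappa).
\]
The mean of $H'$ over both angles is $\langle H'\rangle=\Hav+O(\eps^\kappa)$.

\emph{Further steps.} Let $K=O(1)$ and $K-\langle K\rangle=O(\eps^\sigma)$ with
$\sigma\ge0$. Write $K-\langle K\rangle=R_1+R_2$, where $R_1$ has zero mean in
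$\theta$, while $R_2$ is independent of $\theta$ and has zero mean in $\tau$.
Using zero-mean primitives, take
\[
G=\eps^2\omega^{-1}\partial_\theta^{-1}R_1+\eps^{2-\kappa}\partial_\tau^{-1}R_2 .
\]
Then $G=O(\eps^{\sigma+1})$ and $D_tG=R_1+R_2+O(\eps^{\sigma+\kappa})$. Hence
$K'=\langle K\rangle+O(\eps^{\sigma+\kappa})$.

After finitely many steps we reach $K=K_*+O(\eps^{M+1})$, where
$K_*=\Hav+O(\eps^\kappa)$ is independent of both angles. Symmetry then gives
$\{\|b\|_2^2,K_*\}=0$. So $\cL_K$ maps both $K_*$ and $\|b\|_2^2$ to
$O(\eps^{M+1})$.

Apply the maps $e^{-\ad}$ to these two series in reverse order. Each series changes
by $O(\eps)$, and $\cL_H$ maps the results to $O(\eps^{M+1})$. This remains true
after we discard all terms with exponent at least $M+3$, because $\cL_H$ lowers
exponents by at most $2$. The two finite sums that remain are $\mathcal E$ and
$\mathcal B$. They and their images under $\cL_H$ involve finitely many elements of
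$\mathfrak A$, so Sobolev embedding gives the stated bounds for some $d$.
\end{proof}

\subsection{The energy well around the solitons}

The first part of the next lemma is standard concentration
compactness~\cite{CL,Lions,KOPV}. We include the short proof.

\begin{lemma}\label{well}
Let $E_N<0$.

\noindent(i) The set $\cG_N$ is nonempty, and compact in $H^1$ up to translations.

\noindent(ii) For every sufficiently small $\eta>0$ there is $\eta'>0$ such that
the conditions
\[
\dist(\psi,\cG_N)\le\eta,\quad\bigl|\|\psi\|_2^2-N\bigr|\le\eta',\quad
\|b\|_2^2\le\eta',\quad\Hav(\psi)\le E_N+\eta'
\]
imply $\dist(\psi,\cG_N)\le\eta/2$.
\end{lemma}

\begin{proof}
(i) Since $E(A)\ge\|\nabla A\|_2^2-\frac3{16}\|A\|_2^2$, a minimizing sequence
$A_j$ is bounded in $H^1$. Its $L^4$ norm stays away from zero because $E_N<0$. By
Lions' lemma~\cite{Lions}, a translated subsequence converges weakly and almost
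everywhere to some $A\ne0$. If $\|B\|_2^2=N/\ell$ with $\ell\ge1$, then
\[
E_N\le E\bigl(B(\ell^{-1/3}\,\cdot)\bigr)
=\ell E(B)-(\ell-\ell^{1/3})\|\nabla B\|_2^2 .
\]
Thus $E(B)\ge E_N\|B\|_2^2/N$, strictly if $\ell>1$. The Brezis--Lieb
lemma~\cite{BL} gives $E_N=E(A)+\lim E(A_j-A)$ and
$N=\|A\|_2^2+\lim\|A_j-A\|_2^2$. These facts force $\|A\|_2^2=N$. Then $A_j\to A$
in $L^2$ and $L^4$, and $\lim E(A_j-A)\le0$ gives convergence in $H^1$.

(ii) Otherwise there are $\psi_j=(a_j,b_j)$ that satisfy the conditions with
$\eta'\to0$ and violate the conclusion. They are bounded in $H^1$, so $b_j\to0$ in
$L^2$ and $L^4$. We have $n^2(|a|^2-|b|^2)\ge|a|^6-\frac54|b|^6$ and
$\|b_j\|_6^6\lesssim\eta^4\|\nabla b_j\|_2^2$. For small $\eta$, therefore,
\[
E_N+o(1)\ge\Hav(\psi_j)\ge E(a_j)+\tfrac12\|\nabla b_j\|_2^2-o(1).
\]
Since $\|a_j\|_2^2\to N$, it follows that $b_j\to0$ in $H^1$ and that the
normalized $a_j$ form a minimizing sequence. The proof of (i) gives
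$\dist(\psi_j,\cG_N)\to0$, a contradiction.
\end{proof}

\section{Suppression of the Parametric Resonance}

Lemma~\ref{inv} is useful only while $\|\psi\|_{H^d}$ is under control. The
obstacle can be described informally. The term $H_{-1}$ converts two slow $a$-waves
into an $a$-wave and a $b$-wave with wavevectors $\pm k$, where
$2|k|^2\approx\theta'$. These waves grow at a rate of order $1/\eps$ and leave the
soliton in a time of order $\eps$. At constant Rabi frequency the gain therefore
stays of order one as $\eps\to0$. The sweep in \eqref{theta} splits the resonance
into many separate lines, each weaker by a factor $\beta^{-1/3}$. In this section
we turn this picture into an estimate that is uniform in time.

\subsection{Escape of fast waves from a moving condensate}

Let $\chi_\alpha=\chi(\cdot-\alpha)$, $\alpha\in\mathbb Z^3$, be a smooth partition
of unity, with $\chi_\alpha$ supported in the open ball $B_\alpha$ of center
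$\alpha$ and radius $2$. Let $I_j=[j,j+1]\cap[0,T]$. For $-1\le r\le0$ define
\[
\|f\|_{Y^r}^2=\sum_j\sup_\alpha\|\chi_\alpha f\|_{L^2(I_j;H^r)}^2,\qquad
\|f\|_{Y_*^r}^2=\sum_j\Bigl(\sum_\alpha\|\chi_\alpha f\|_{L^2(I_j;H^r)}\Bigr)^2 .
\]
The supremum is taken separately in each time interval, so we shall not need to
know where the soliton or its radiation is located. By the H\"older and Minkowski
inequalities,
\begin{equation}\label{emb}
\|f\|_{Y^0}\lesssim\min\bigl(\|f\|_{L^2L^6},\|f\|_{L^2L^2}\bigr),\qquad
\|f\|_{L^2L^{6/5}}\lesssim\|f\|_{Y^0_*},\qquad\|f\|_{Y^r}\le\|f\|_{Y_*^r}.
\end{equation}
Potentials are measured by
$[V]_l=\sup_j\sum_\alpha\max_{|\mu|\le l}\|\partial_x^\mu V\|_{L^\infty(I_j\times B_\alpha)}$.
Since bounded $C^1$ functions with bounded gradient are multipliers on $H^r$,
\begin{equation}\label{prod}
\|Vf\|_{Y^0_*}\lesssim[V]_0\|f\|_{Y^0},\qquad
\|Vf\|_{Y^r_*}\lesssim[V]_1\|f\|_{Y^r}.
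\end{equation}
Next, for a Fourier multiplier $m(t,D)$,
\begin{equation}\label{mult}
\max_{|\mu|\le4}|\partial_k^\mu m|\le c\,\langle k\rangle^{r-r'}
\quad\Longrightarrow\quad
\|m\|_{Y^r\to Y^{r'}}+\|m\|_{Y_*^r\to Y_*^{r'}}\lesssim c .
\end{equation}
Indeed, Leibniz' rule in $k$ gives
$\|\langle x-\alpha'\rangle^4m(\chi_{\alpha'}f)\|_{H^{r'}}\lesssim
c\|\chi_{\alpha'}f\|_{H^r}$. Hence
$\|\chi_\alpha m(\chi_{\alpha'}f)\|_{H^{r'}}\lesssim
c\langle\alpha-\alpha'\rangle^{-4}\|\chi_{\alpha'}f\|_{H^r}$, and the factor is
summable over $\mathbb Z^3$.

Let $\cD f(t)=\int_0^te^{i(t-t')\Delta}f(t')\,dt'$. We use two known estimates,
both uniform in $T$. The first is the endpoint Strichartz estimate~\cite{KT},
\begin{equation}\label{str}
\|e^{it\Delta}f_0+\cD(f_1+f_2)\|_{L^\infty L^2\cap L^2L^6}\lesssim
\|f_0\|_2+\|f_1\|_{L^2L^{6/5}}+\|f_2\|_{L^1L^2}.
\end{equation}
The second is the local smoothing estimate of Kenig, Ponce and Vega~\cite{KPV}:
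if $f$ is supported in $[0,T]\times B_{\alpha'}$, then
\begin{equation}\label{kpv}
\|\nabla\cD f\|_{L^2([0,T]\times B_\alpha)}\lesssim\|f\|_{L^2L^2},
\qquad\text{uniformly in }\alpha,\alpha' .
\end{equation}

\begin{lemma}\label{smooth}
For $0\le\gamma<1$ we have $\|\cD f\|_{Y^0}\le C_\gamma\|f\|_{Y_*^{-\gamma}}$,
with $C_\gamma$ independent of $T$.
\end{lemma}

\begin{proof}
Let $f$ be supported in $I_{j-l}\times B_{\alpha'}$ with $l\ge0$. We claim that
\begin{equation}\label{cell}
\|\cD f\|_{L^2(I_j\times B_\alpha)}\lesssim(1+l)^{-3/2}\|f\|_{L^2L^2},\qquad
\|\nabla\cD f\|_{L^2(I_j\times B_\alpha)}\lesssim(1+l)^{-1}\|f\|_{L^2L^2}.
\end{equation}
For $l\le1$ this follows from unitarity and \eqref{kpv}. For $l\ge2$, the kernel
$\mathcal K(t,z)=(4\pi it)^{-3/2}e^{i|z|^2/4t}$ enters only with $|t-l|\le1$, which
gives the first bound.

For the second, fix $z\neq0$. The amplitude of $\nabla\mathcal K$ is monotone in
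$t$ and of size $|z|\,l^{-5/2}$. The phase $|z|^2/4t-\tau t$ has second derivative
$\gtrsim|z|^2l^{-3}$. Van der Corput's lemma~\cite[Ch.~VIII]{Stein} yields
\[
\sup_{\tau\in\R}\Bigl|\int_{l-1}^{l+1}e^{-i\tau t}\nabla\mathcal K(t,z)\,dt\Bigr|
\lesssim|z|\,l^{-5/2}\,(|z|^2l^{-3})^{-1/2}=l^{-1}.
\]
So for fixed $x$ and $y$, convolution in time with this piece of
$\nabla\mathcal K(\cdot,x-y)$ has norm $\lesssim1/l$ on $L^2_t$. Integrating over
the two balls proves \eqref{cell}.

Take $\tilde\chi\in C_c^\infty(B_0)$ equal to $1$ on the support of $\chi$. Every
element of $H^{-1}$ is $f_0+\operatorname{div}f_1$, with $f_0,f_1\in L^2$ of
comparable norm. By \eqref{cell}, the operator
$1_{I_j}\chi_\alpha\cD\tilde\chi_{\alpha'}1_{I_{j-l}}$ maps $L^2L^2$ and
$L^2H^{-1}$ to $L^2L^2$ with norms $\lesssim(1+l)^{-3/2}$ and $\lesssim(1+l)^{-1}$.
By interpolation its norm on $L^2H^{-\gamma}$ is $\lesssim(1+l)^{-(3-\gamma)/2}$,
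which is summable in $l$. Sum over $\alpha'$, take the supremum over $\alpha$, and
use Young's inequality in $j$.
\end{proof}

\subsection{Linear waves under a swept Rabi frequency}

Put $\lambda_*=\eps^{-1/4}$ and $L=\eps^{-\kappa/20}$.

\begin{lemma}\label{high}
Let $Z\in C([0,T];L^2)$ be a vector-valued solution of
\begin{equation}\label{lin}
\cS Z=V_0Z+W_0\bar Z+\eps^{-1}\sum_\pm e^{\pm i\theta}(V_\pm Z+W_\pm\bar Z).
\end{equation}
Assume that the six matrix coefficients are continuous with $[\,\cdot\,]_3\le L$,
and that $[\partial_tV_\pm]_1$, $[\partial_tW_\pm]_1\le L/\eps$. Then, for small
$\eps$ and every $T$,
\[
\|Z\|_{L^\infty L^2}\lesssim\eps^{-2}\bigl(\|Z(0)\|_2
+T^{1/2}\|P_{\le\lambda_*}Z\|_{L^\infty L^2}\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Sidebands.} By \eqref{theta},
$e^{\pm i\theta}=\sum_lJ_le^{\pm i\omega_lt}$, where $\omega_l=\omega_0+l\nu$ and
the $J_l=J_l(\beta)$ are Bessel functions. They satisfy
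$|J_l|\le\beta^{-1/3}$~\cite{Landau} and $|J_l|\le(\beta/2)^{|l|}/|l|!$. By the
second bound, the terms with $|l|>3\beta/2$ sum to $O(\eps)$, and we absorb them
into $V_0$ and $W_0$. From now on all sums run over $|l|\le3\beta/2$, so that
$\omega_0/4\le\omega_l\le7\omega_0/4$. In \eqref{lin}, $e^{\pm i\theta}$ is
replaced by the bounded function $f_\pm=\sum_lJ_le^{\pm i\omega_lt}$.

\emph{Removal of the nonresonant terms.} Let
$\zeta\in C_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$. Put
$p(k)=\zeta(\eps^2|k|)$ and $y_l^\pm=2|k|^2\pm\omega_l$, and define the symbols
\begin{gather*}
m_\pm=\mp p\sum_l\frac{J_l}{\omega_l}e^{\pm i\omega_lt},\qquad
\tilde m_\pm=-p\sum_lJ_le^{\pm i\omega_lt}\,\frac{1-\zeta(y_l^\pm/\nu)}{y_l^\pm},\\
q_\pm=p\sum_lJ_le^{\pm i\omega_lt}\zeta(y_l^\pm/\nu).
\end{gather*}
Then $i\partial_tm_\pm=pf_\pm$ and
$(i\partial_t-2|k|^2)\tilde m_\pm=pf_\pm-q_\pm$.

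The $j$th derivative of $(1-\zeta(y/\nu))/y$ is $O((\nu+|y|)^{-1-j})$, and
$|\nabla_ky_l^\pm|\lesssim\nu+|y_l^\pm|$. Hence
\begin{equation}\label{mb}
|\partial_k^\mu m_\pm|+|\partial_k^\mu\tilde m_\pm|\lesssim\beta/\nu
\lesssim\eps^{2-2\kappa},\qquad|\mu|\le4,
\end{equation}
and these symbols vanish for $|k|\ge\eps^{-2}$. The functions
$\zeta(y_l^\pm/\nu)$ have \emph{disjoint} supports for different $l$. On these
supports $|k|$ is comparable to $1/\eps$, so $|k|/\nu\lesssim1$. Hence
\begin{equation}\label{qb}
|\partial_k^\mu q_\pm|\lesssim\max_l|J_l|\lesssim\eps^{\kappa/3},\qquad|\mu|\le4 .
\end{equation}
This is where the sweep is essential.

Set $\tilde Z=Z-\eps^{-1}\sum_\pm(V_\pm m_\pm Z+W_\pm\tilde m_\pm\bar Z)$, with the
symbols acting as Fourier multipliers. By \eqref{prod}, \eqref{mult} and \eqref{mb},
\begin{equation}\label{near}
\|Z-\tilde Z\|_{Y^0}\lesssim L\eps^{1-2\kappa}\|Z\|_{Y^0},\qquad
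\|\tilde Z(0)\|_2\lesssim\|Z(0)\|_2 .
\end{equation}
Using $\cS\bar Z=2\Delta\bar Z-\overline{\cS Z}$, we find
$\cS\tilde Z=V_0Z+W_0\bar Z+\eps^{-1}\sum_\pm(R_1+R_2-R_3-R_4)$. Here, with the
index $\pm$ omitted,
\begin{align*}
R_1&=Wq\bar Z, &
R_2&=f\,\bigl(V(1-p)Z+W(1-p)\bar Z\bigr),\\
R_3&=2\nabla V\cdot\nabla mZ+2\nabla W\cdot\nabla\tilde m\bar Z, &
R_4&=(\cS V)mZ+(\cS W)\tilde m\bar Z+Vm\,\cS Z-W\tilde m\,\overline{\cS Z}.
\end{align*}

\emph{Estimates.} Take $\gamma=1-\kappa/6$. By \eqref{prod}, \eqref{mult},
\eqref{mb}, \eqref{qb} and the support properties above,
\begin{align*}
\eps^{-1}\|R_1\|_{Y_*^{-\gamma}}&\lesssim L\eps^{-1+\kappa/3+\gamma}\|Z\|_{Y^0},\\
\eps^{-1}\|R_2\|_{Y_*^{-\gamma}}&\lesssim L\eps^{-1+2\gamma}\|Z\|_{Y^0},\\
\eps^{-1}\|R_3\|_{Y_*^{-\gamma}}&\lesssim L\eps^{1-2\kappa-2(1-\gamma)}\|Z\|_{Y^0}.
\end{align*}
All three exponents are at least $\kappa/6$. We also have
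$[\cS V_\pm]_1+[\cS W_\pm]_1\lesssim L/\eps$ and, from \eqref{lin},
$\|\cS Z\|_{Y^{-\gamma}}\lesssim L\eps^{-1}\|Z\|_{Y^{-\gamma}}$. Therefore
\[
\|V_0Z+W_0\bar Z\|_{Y_*^{-\gamma}}+\eps^{-1}\|R_4\|_{Y_*^{-\gamma}}
\lesssim L^2\eps^{-2\kappa}\|Z\|_{Y^{-\gamma}}.
\]
By \eqref{mult},
$\|Z\|_{Y^{-\gamma}}\lesssim\|P_{\le\lambda_*}Z\|_{Y^0}+\eps^{\gamma/4}\|Z\|_{Y^0}$.
Moreover $\gamma/4-2\kappa\ge\kappa/6$, because $\kappa\le1/10$. Duhamel's formula
for $\tilde Z$, with Lemma~\ref{smooth}, \eqref{emb}, \eqref{str} and \eqref{near},
now gives
\[
\|Z\|_{Y^0}\lesssim\|Z(0)\|_2+L^2\eps^{\kappa/6}\|Z\|_{Y^0}
+L^2\eps^{-2\kappa}T^{1/2}\|P_{\le\lambda_*}Z\|_{L^\infty L^2}.
\]
The left side is finite and $L^2\eps^{\kappa/6}=\eps^{\kappa/15}$, so the middle
term can be absorbed. Finally, \eqref{str} applied to \eqref{lin} gives
$\|Z\|_{L^\infty L^2}\lesssim\|Z(0)\|_2+L\eps^{-1}\|Z\|_{Y^0}$. Since
$L^3\eps^{-1-2\kappa}\le\eps^{-2}$, the lemma follows.
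\end{proof}

\section{Stabilization of 3D Solitons}

In this section we prove Theorem~\ref{main}. Given $M$, take $d$ from
Lemma~\ref{inv} and choose
\begin{equation}\label{choice}
\delta=\min\Bigl(\frac{\kappa}{1000},\frac{\kappa}{2d^2}\Bigr),\qquad
s\in4\mathbb N,\quad s\ge\frac M\delta,\qquad h=\eps^\delta .
\end{equation}
In particular $s\ge10^4M$ and $s\ge40d^2$. Write
$\|f\|_{(r)}=\|\langle hD\rangle^rf\|_2$. It suffices to treat small $\eta\le1$.
Suppose that on an interval $[0,T]$ with $T\le\eps^{-M}$ the solution satisfies
\begin{equation}\label{boot}
\dist(\psi(t),\cG_N)\le\eta,\qquad\|\psi(t)\|_{(s)}\le\eps^{-M-3}.
\end{equation}
We shall improve both bounds by a factor $2$. The first bound gives
$\|\psi(t)\|_{H^1}\lesssim1$, which we use throughout.

We first rewrite the large term in \eqref{eq} as a time derivative. Let $\Gamma_1$
be the sum of the terms of $\Gamma$ in \eqref{Gamma} with exponent below $1$, and
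let $F(t)=\eps^2\Gamma_1(\nu t)e^{-i\theta}$. Then $|F|\lesssim\eps^2$ and
$F'=e^{-i\theta}+O(\eps)$. Hence
\begin{equation}\label{eq2}
\cS\psi=\cN_1(t,\psi)+\Phi_t(t,\psi),\qquad
\Phi(t,\psi)=\eps^{-1}\bigl(F\cN_-(\psi)+\bar F\cN_+(\psi)\bigr).
\end{equation}
Here $\Phi_t$ is the derivative in the explicit time variable. The cubic maps
$\Phi$, $\cN_1$ and $\Phi_t$ have coefficients of size $O(\eps)$, $O(1)$ and
$O(1/\eps)$, respectively. We write $\Phi'$ for the real-linear derivative of
$\Phi$ in $\psi$.

\subsection{Absence of a cascade to short wavelengths}

The next lemma uses a recursion in frequency, in the spirit of the long-time
Strichartz estimates of Dodson~\cite{Dodson} and Killip and Visan~\cite{KV}.

\begin{lemma}\label{low}
There is $\eta_1>0$, independent of $\eps$ and $T$, with the following property.
If $\eta\le\eta_1$, $\eps$ is small enough (depending on $\eta$),
$\|\psi(0)\|_{H^s}\le\eps^{-1}$ and \eqref{boot} holds, then
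\[
\|P_{>\lambda}\psi\|_{L^\infty L^2}\lesssim\eps^{-M/2}\lambda^{-s}
\qquad\text{for }1\le\lambda\le\lambda_* .
\]
\end{lemma}

\begin{proof}
\emph{Truncation.} Let $\Lambda=\eps^{-1/3}$, $\phi=P_{\le\Lambda}\psi$ and
$\cN=\cN_1+\Phi_t$. Then $\cS\phi=\cN(\phi)+e$, where
$e=P_{\le\Lambda}\cN(\psi)-\cN(\phi)$. Compare both terms of $e$ with
$\cN(P_{\le\Lambda/8}\psi)$, which $P_{\le\Lambda}$ leaves unchanged. The H\"older
and Sobolev inequalities give
\[
\|e\|_2+\|\psi-\phi\|_2\lesssim\eps^{-1}\|P_{>\Lambda/8}\psi\|_{H^1}
\lesssim\eps^{-M-5}(h\Lambda)^{-s}.
\]
By \eqref{choice}, it follows that
\begin{equation}\label{err}
\|e\|_{L^1L^2}+\|e\|_{L^\infty L^2}+\|\psi-\phi\|_{L^\infty L^2}
\lesssim\eps^{s/4}=\lambda_*^{-s}.
\end{equation}

\emph{Normal form.} Put $w=\phi+i\Phi(t,\phi)$. Substituting
$\phi_t=i(\Delta\phi-\cN(\phi)-e)$ gives
$\cS w=\mathcal P(\phi)+\mathcal Q(\phi)+\tilde e$, where
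\[
\mathcal P=\cN_1+\Phi'[i\cN],\qquad
\mathcal Q=i\Delta\bigl(\Phi(t,\phi)\bigr)-\Phi'[i\Delta\phi],\qquad
\tilde e=e+\Phi'[ie].
\]
The map $\mathcal P$ is a sum of cubic and quintic monomials with bounded
coefficients. The map $\mathcal Q$ is cubic, contains two derivatives, and has
coefficients $O(\eps)$. Bernstein's inequality gives
$\|\phi\|_\infty^2\lesssim\Lambda$, so $\tilde e$ also obeys \eqref{err}. Since
$\eps\Lambda^2=\eps^{1/3}$, we have at each time
\begin{equation}\label{wb}
\|w-\phi\|_2\lesssim\eps,\qquad\|\mathcal P(\phi)+\mathcal Q(\phi)\|_{6/5}\lesssim1 .
\end{equation}

\emph{A slow part and a small part.} Sobolev embedding on each ball, together with
$|f(t)|\le|f(j)|+\int_{I_j}|f_t|$, gives
\begin{equation}\label{max}
\mx f:=\sup_j\Bigl(\sum_\alpha\|f\|^2_{L^\infty(I_j\times B_\alpha)}\Bigr)^{1/2}
\lesssim\|f\|_{L^\infty H^2}+\|f_t\|_{L^\infty H^2}.
\end{equation}
Note that $\mx{f_1f_2}\le[f_1f_2]_0\le\mx{f_1}\,\mx{f_2}$. Fix $\rho\ge1$ and let
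$\xi=P_{\le\rho}w$. By \eqref{wb}, Bernstein's inequality and \eqref{max},
\[
\bigl[\,|\xi|^2+|\xi|^4\,\bigr]_0\le C_\rho .
\]
Here and below $C$ and $C_\rho$ do not depend on $\eta$. For small $\eps$,
\eqref{boot} and \eqref{wb} also give
\[
\|\phi-\xi\|_{H^1}\le\sigma_\rho:=2\eta+\sup_{\Psi\in\cG_N}\|P_{>\rho}\Psi\|_{H^1}.
\]
The supremum tends to zero as $\rho\to\infty$, by Lemma~\ref{well}(i).

\emph{The recursion.} Define
\[
\mathsf x(\lambda)=\|P_{>\lambda}\phi\|_{L^\infty L^2\cap L^2L^6},\qquad
\mathsf y(\lambda)=\|P_{>\lambda}\phi\|_{Y^0}.
\]
Let $32\rho\le\lambda\le\lambda_*$, $\lambda'=\lambda/16$ and
$\phi_1=P_{\le\lambda'}\phi$. Products of at most five factors built from $\phi_1$
have frequencies below $\lambda$. So $P_{>\lambda}$ annihilates
$\mathcal P(\phi_1)$, $\mathcal Q(\phi_1)$ and $\Phi(t,\phi_1)$. Also
$\phi_1-\xi=P_{\le\lambda'}(\phi-\xi)$ has $H^1$ norm at most $\sigma_\rho$.
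Since $H^1\subset L^3\cap L^6$, we obtain the pointwise bound
\[
|\mathcal P(\phi)-\mathcal P(\phi_1)|\lesssim
\bigl(|\xi|^2+|\xi|^4+U\bigr)|P_{>\lambda'}\phi|,\qquad
\|U\|_{L^\infty L^{3/2}}\lesssim\sigma_\rho^2 .
\]
The H\"older and Bernstein inequalities give
$\|\mathcal Q(\phi)-\mathcal Q(\phi_1)\|_{6/5}\lesssim
\eps\Lambda^2\|P_{>\lambda'}\phi\|_6$. For small $\eps$ we can therefore write
$\cS P_{>\lambda}w=P_{>\lambda}(G_1+G_2+\tilde e)$ with
\[
\|G_1\|_{Y_*^0}\le C_\rho\,\mathsf y(\lambda'),\qquad
\|G_2\|_{L^2L^{6/5}}\le C\sigma_\rho^2\,\mathsf x(\lambda').
\]
Moreover
$\|P_{>\lambda}(w-\phi)\|_q\lesssim\eps\Lambda\|P_{>\lambda'}\phi\|_q$ at each
time, for $q=2$ and $q=6$. In particular
$\|P_{>\lambda}w(0)\|_2\lesssim\eps^{-1}\lambda^{-s}$. Now \eqref{emb},
\eqref{str} and \eqref{err} yield the first of the inequalities
\begin{align}
\mathsf x(\lambda)&\le C\eps^{-1}\lambda^{-s}+C\sigma_\rho^2\,\mathsf x(\lambda')
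+C_\rho\,\mathsf y(\lambda'),\label{rx}\\
\mathsf y(\lambda)&\le C\eps^{-1}\lambda^{-s}+C\sigma_\rho^2\,\mathsf x(\lambda')
+C_\rho\lambda^{-1/2}\,\mathsf y(\lambda').\label{ry}
\end{align}
The second is proved in the same way, except that $G_1$ is handled by
Lemma~\ref{smooth} with $\gamma=1/2$ and the bound
$\|P_{>\lambda}G_1\|_{Y_*^{-1/2}}\lesssim\lambda^{-1/2}\|G_1\|_{Y_*^0}$ from
\eqref{mult}.

\emph{Choice of constants.} We use \eqref{rx} with $\rho=\rho_1$ and \eqref{ry}
with $\rho=\rho_2$. Let $\vartheta=16^{-s}/4$. First choose $\rho_1$ so that
$C\sigma_{\rho_1}^2\le\vartheta$ for all small $\eta$, and put
$\Theta=C_{\rho_1}/\vartheta$. Next choose $\rho_2\ge\rho_1$ and $\eta_1$ so that
this bound and $\Theta C\sigma_{\rho_2}^2\le\vartheta$ both hold for
$\eta\le\eta_1$. Last, choose $\lambda_0\ge32\rho_2$ with
$C_{\rho_2}\lambda_0^{-1/2}\le\vartheta$. Then
$\mathsf z(\lambda)=\lambda^s(\mathsf x(\lambda)+\Theta\,\mathsf y(\lambda))$
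satisfies
\[
\mathsf z(\lambda)\le C(1+\Theta)\eps^{-1}+\tfrac12\,\mathsf z(\lambda/16),
\qquad\lambda_0\le\lambda\le\lambda_* .
\]
For $1\le\lambda\le\lambda_0$ the $H^1$ bound gives
$\mathsf z(\lambda)\lesssim1+T^{1/2}\lesssim\eps^{-M/2}$. Since $M\ge2$, iteration
gives $\mathsf z\lesssim\eps^{-M/2}$ on all of $[1,\lambda_*]$. Together with
\eqref{err}, this proves the lemma.
\end{proof}

\subsection{Persistence of smoothness}

We estimate the frequencies $|k|\le2/h$ by conservation of the norm, and each
higher dyadic shell up to $2\lambda_*$ by Lemma~\ref{low}. Since $h^s\le\eps^M$,
\begin{equation}\label{lowb}
\|P_{\le\lambda_*}\psi\|_{(s)}\lesssim1+\eps^{-M/2}h^s\log(1/\eps)\lesssim1 .
\end{equation}
Let $r=3s/4$. By \eqref{boot} and \eqref{choice},
$\|P_{>\lambda_*}\psi\|_{(r)}\le(h\lambda_*)^{-s/4}\eps^{-M-3}\le1$. Hence
\begin{equation}\label{mid}
\|\psi(t)\|_{(r)}\lesssim1,\qquad0\le t\le T .
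\end{equation}

Let $Z=((h\partial)^\mu\psi)_{|\mu|\le s}$, so that $\|Z\|_2$ is comparable to
$\|\psi\|_{(s)}$. Apply $(h\partial)^\mu$ to \eqref{eq}. Each resulting nonlinear
term is a product of three components of $Z$ or $\bar Z$, and at least two of them
have order at most $s/2$. Regard two such factors as a coefficient. Then $Z$ solves
a system of the form \eqref{lin}, and we check the hypotheses of Lemma~\ref{high}.

By scaling, $\|f_1f_2\|_{(r')}\lesssim h^{-3/2}\|f_1\|_{(r')}\|f_2\|_{(r')}$ for
$2\le r'\le r$. With \eqref{eq} and \eqref{mid}, this gives
\[
\|\cN_\pm(\psi)\|_{(r)}\lesssim h^{-3},\qquad
\|\psi_t\|_{(r-2)}\lesssim\eps^{-1}h^{-3},\qquad
\|\partial_t\cN_\pm(\psi)\|_{(r-2)}\lesssim\eps^{-1}h^{-6}.
\]
By \eqref{eq2}, the function $\tilde w=\psi+i\Phi(t,\psi)$ satisfies
$\tilde w_t=i\Delta\psi-i\cN_1+i\Phi'[\psi_t]$. Therefore
$\|\tilde w\|_{(r-2)}+\|\tilde w_t\|_{(r-2)}\lesssim h^{-6}$. Apply \eqref{max} to
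the derivatives of $\tilde w$ and of $\cN_\pm(\psi)$, and use
$\psi=\tilde w-i\Phi$ with $|F|/\eps\lesssim\eps$. We get
\[
\mx{(h\partial)^\mu\psi}\lesssim h^{-8}\qquad(|\mu|\le r-4).
\]
Equation \eqref{eq} then gives
$\mx{(h\partial)^\mu\psi_t}\lesssim\eps^{-1}h^{-24}$ for $|\mu|\le r-6$.

Since $s/2+3\le r-6$, all coefficients in \eqref{lin} have
$[\,\cdot\,]_3\lesssim h^{-19}$, and
$[\partial_tV_\pm]_1+[\partial_tW_\pm]_1\lesssim\eps^{-1}h^{-33}$. As
$33\delta<\kappa/20$, Lemma~\ref{high} applies for small $\eps$. With \eqref{lowb}
it yields
\[
\|\psi(t)\|_{(s)}\lesssim\eps^{-2}(\eps^{-1}+\eps^{-M/2}),\qquad\text{and so}\qquad
\|\psi(t)\|_{(s)}\le\tfrac12\eps^{-M-3}.
\]

\subsection{Confinement near the soliton}

By \eqref{mid} and \eqref{choice},
$(1+\|\psi\|_{H^d})^d\lesssim h^{-d^2}\le\eps^{-\kappa/2}$. Since $T\le\eps^{-M}$,
Lemma~\ref{inv} gives
\[
|\Hav(\psi(t))-\Hav(\psi(0))|+\bigl|\|b(t)\|_2^2-\|b(0)\|_2^2\bigr|
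\lesssim\eps^{\kappa/2},\qquad0\le t\le T .
\]
Take $\eta'$ from Lemma~\ref{well}(ii). The functional $\Hav$ is Lipschitz on
bounded subsets of $H^1$ and equals $E_N$ on $\cG_N$. We can therefore fix
$\eta_0\le\eta/2$, independently of $\eps$, so that $\psi(0)$ satisfies the
conditions of that lemma with $\eta'/2$. For small $\eps$, $\psi(t)$ then satisfies
them with $\eta'$. Hence $\dist(\psi(t),\cG_N)\le\eta/2$ on $[0,T]$.

Both bounds in \eqref{boot} hold strictly at $t=0$, and both improve by a factor
$2$ on every interval $[0,T]\subset[0,\eps^{-M}]$ on which they hold. By continuity
and the $H^s$ continuation criterion, the solution exists and satisfies
\eqref{boot} up to $t=\eps^{-M}$. This proves Theorem~\ref{main}.\qed

\section{Conclusions}

We have shown that Rabi management, so far studied as a stabilizer of 2D solitons,
also stabilizes 3D solitons of the cubic GPEs in free space. A spatially uniform
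field provides both ingredients. Its large frequency creates a quintic repulsion in
the upper dressed state, and its slower modulation weakens the pair resonance that
accompanies this repulsion. The conclusion holds for every norm with $E_N<0$, for
perturbations of a size independent of $\eps$, and over times $\eps^{-M}$ with $M$
arbitrary.

The result has limits. It does not assert stability for infinite time, which weak
radiation probably prevents. The radius $\eta_0$ and the smoothness $s$ depend on
$M$, and we have not computed $\eps_0$. The theorem is also a mean-field statement:
it ignores the two-body losses of the upper dressed state discussed in~\cite{HLB},
which an experiment would have to control.

Two questions remain natural. One is whether the lifetime is exponentially long for
analytic data. The other is what happens at constant Rabi frequency, where the small
factor in \eqref{qb} is absent and stability may depend on the size of the soliton.

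\end{document}
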